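# STATIC SOLITONS BEYOND SELF-DUALITY IN (2+1)-DIMENSIONAL CHERN–SIMONS THEORY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In non-relativistic Chern–Simons theory, $SO(2,1)$ symmetry forbids static solutions below the self-dual coupling and makes them self-dual at that coupling. It leaves stronger couplings undecided, and it has been conjectured that no time-independent solutions exist there. We study rotationally symmetric fields of finite charge, with the coupling $g$ measured in units of its self-dual value. We prove that there are no such solutions for $1<g\le2$, but that they do exist for a countably infinite set of larger couplings. As the charge grows, a bounded coupling is forced toward an integer, and every integer $n\ge3$ is approached in this way. Solutions without winding occur in every neighborhood of $g=4,6,8,\ldots$, so the conjecture is false.

## I. INTRODUCTION

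A scale invariant field theory has no length with which to fix the size of a soliton. A static solution requires exact cancellation between kinetic and potential energy, and the coupling constant then plays the role of an eigenvalue. We examine this eigenvalue problem for planar matter coupled to an Abelian Chern–Simons field. The energy is

$$E=\int d^2r\left\{\frac1{2m}|{\bf D}\psi|^2-\frac g2\rho^2\right\},\qquad \rho=|\psi|^2, \tag{1.1}$$

where ${\bf D}=\nabla-i{\bf A}$, and the transverse potential is fixed by $\nabla\times{\bf A}=-\rho/\kappa$, $\kappa>0$. Equivalently,

$$E=\int d^2r\left\{\frac1{2m}|(D_x-iD_y)\psi|^2-\frac12\Big(g-\frac1{m\kappa}\Big)\rho^2\right\}. \tag{1.2}$$

Jackiw and Pi,$^1$ using an argument they credit to Freedman and Newell, show that static solutions have $E=0$. Hence there are none for $g<1/m\kappa$. At $g=1/m\kappa$ all are self-dual, satisfy the Liouville equation,$^2$ and enjoy an infinite conformal symmetry. For $g>1/m\kappa$ the argument is silent.

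We rescale to $m=1/2$, $\kappa=2$, so that self-duality occurs at $g=1$. For

$$\psi=u(r)\,e^{-i\ell\theta+i\omega t},\qquad \ell\in\mathbb Z,\quad u\ \text{real}, \tag{1.3}$$

the field equation reads

$$-\partial_r^2u-\frac1r\partial_ru+\Big(\omega+A^0+\frac{b^2}{r^2}\Big)u=gu^3, \tag{1.4a}$$

$$b(r)=-\ell+\frac12\int_0^ru^2\,r'dr',\qquad A^0(r)=\int_r^\infty bu^2\,\frac{dr'}{r'}. \tag{1.4b}$$

The charge is $N=\int d^2r\,\rho=4\pi(b_\infty+\ell)$, where $b_\infty=b(\infty)$. A smooth non-zero solution with finite $N$ will be called a *static soliton* if $\omega=0$, and a *standing wave* if $\omega>0$. [Density and current are time independent in both cases. Only for $\omega=0$ is $\psi$ itself time independent and a critical point of $E$, as the self-dual solutions are.]

Earlier work on this problem falls under three headings.

1) **Self-dual coupling.** The finite-charge solutions at $g=1$ have been classified.$^3$ For $\ell=0$, Marinho and Perera$^4$ recently obtained the classification assuming only finite energy.

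2) **Other interactions.** Static solutions exist when $\rho^2$ in (1.1) is replaced by a higher power.$^{4,5}$ Scale invariance is then lost.

3) **Stronger coupling.** For each $g>1$, Byeon, Huh and Seok$^6$ found solutions of (1.4) with some $\omega\ge0$. As recorded by Liu and Smith and by Li and Liu,$^7$ they conjectured that for $\ell=0$ and $g>1$ there are no static solutions. We know of no earlier static soliton with $g>1$, for any $\ell$.

We shall prove the following.

**(A)** *For $1<g\le2$ there is no static soliton, for any $\ell$. The couplings at which static solitons exist form a countable set.*

**(B)** *If a sequence of static solitons has $N\to\infty$ and $g\to g_0<\infty$, then $g_0$ is an integer. It is even if $\ell$ is bounded above.*

**(C)** *For odd $n\ge3$ and all large positive $\ell$, there is a static soliton at a coupling $g_\ell$, with $g_\ell\to n$ and $N\to\infty$. For even $n\ge4$ the same holds as $\ell\to-\infty$, and then $u>0$ for $r>0$.*

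**(D)** *For every $\ell$, in particular $\ell=0$, and every even $n\ge4$, each neighborhood of $n$ contains a coupling with a static soliton.*

The solitons are built from thin concentric rings. Pomponio and Ruiz$^8$ used the one-dimensional limit of a single large ring for lower powers of the interaction, and clusters of layers are known in ungauged equations.$^9$ We also borrow the idea of a weighted Pohozaev function$^{10}$ and the topological method of stretching along paths.$^{11}$

## II. STATIC SOLUTIONS

Let a prime denote the derivative with respect to $s=\ln r$, and put $v=ru$, $p=r^2\partial_ru$, $W=r^2(\omega+A^0)$ and $V=W+b^2$. Then (1.4) becomes autonomous:

$$v'=v+p,\qquad p'=p+Vv-gv^3,\qquad b'=\tfrac12v^2,\qquad W'=2W-bv^2. \tag{2.1}$$

In particular,

$$u''=(V-gv^2)u,\qquad V'=2W=2(V-b^2). \tag{2.2}$$

By an *orbit* we mean a solution of (2.1) that is regular at the origin: $u/r^{|\ell|}\to a$, $b\to-\ell$, $W/r^2\to\alpha$. Iteration of the corresponding Volterra equations gives exactly one orbit for each $(a,\alpha,g)$, analytic in these parameters. It is *trivial* if $a=0$. An orbit continues as long as $b$ is finite, because $V$ obeys a linear equation, and $p^2+v^2+\frac g2v^4$ grows at most exponentially while $V$ is bounded.

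Define

$$H=p^2-Vv^2+\tfrac g2v^4,\qquad J=3H+4bW+2vp+\tfrac23v^2. \tag{2.3}$$

Differentiation gives

$$H'-2H=v^2(gv^2-2W), \tag{2.4a}$$

$$J'-\tfrac83J=-\tfrac49v^2-\tfrac83bW, \tag{2.4b}$$

$$(H+2vp)'-2(H+2vp)=2\big(p^2+b^2v^2-\tfrac g2v^4\big). \tag{2.4c}$$

Both $H/r^2$ and $vp/r^2$ vanish at the origin, and $(W/r^2)'=-bu^2$. Two sign rules follow.

(i) *If $W>0$ and $J>0$ at some point, the same holds at all earlier points where $b\ge0$.*

(ii) *If $b<0$ and $W<0$ at some point, then $W<0$ and $H\ge0$ at that point and all earlier ones.*

Now let a non-trivial orbit have finite charge. Then $W/r^2$ has a limit $\omega$, Eq. (1.4) holds, and $V-\omega r^2\to b_\infty^2$.

If $\omega\ne0$, the function $w=\sqrt r\,u$ satisfies $\partial_r^2w=(\omega+q)w$ with $\int^\infty|q|\,dr<\infty$. It is therefore asymptotic to a non-zero solution of $\partial_r^2w=\omega w$. Finite charge excludes $\omega<0$ and forces exponential decay for $\omega>0$.

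If $\omega=0$, the coefficient $V-gv^2$ in (2.2) has bounded $L^1$ norm on unit intervals. Hence $|v|+|p|\le C\|v\|_{L^2(s,s+1)}\to0$.

In either case, dividing (2.4c) by $r^2$ and integrating recovers $E=0$.

For a static soliton we need more. If $b_\infty\le0$, then $W<0$ everywhere, and $H/r^2$ would increase strictly from $0$ to $0$. So $b_\infty>0$, and $V-gv^2$ tends to $b_\infty^2$ from below. Since $u$ decays, $y=u'/u$ tends to $-b_\infty$. It does so from above, because $y'=V-gv^2-y^2$. As $v\to0$, we conclude that

$$b_\infty>1,\qquad v^2=r^{2-2b_\infty+o(1)},\qquad p=O(v),\qquad W=O(v^2). \tag{2.5}$$

### A. Scarcity of Static Solitons

Set $\gamma=g-1$, $\chi=p+bv$, $U=W-\frac12v^2$ and $\beta=4b-2$. [Self-dual solutions have $\chi=U=0$.] Then

$$v'=(1-b)v+\chi,\quad \chi'=(1+b)\chi+(U-\gamma v^2)v,\quad U'=2U-v\chi,\quad \beta'=2v^2. \tag{2.6}$$

Introduce

$$T=\chi^2-Uv^2-\tfrac12\beta v\chi+\tfrac12\gamma v^4,\qquad F=3T-v\chi+\beta U,\qquad Z=T+v\chi-\frac{\gamma v^4}\beta. \tag{2.7}$$

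From (2.6) one finds

$$F'-2F=2T, \tag{2.8a}$$

$$T'-2T=\chi^2-Uv^2=(2-2b)T+\tfrac12\beta Z, \tag{2.8b}$$

$$Z'-2Z=2\Big(\chi-\frac{\gamma v^3}\beta\Big)^2+2\gamma(1-\gamma)\frac{v^6}{\beta^2}. \tag{2.8c}$$

Suppose there is a static soliton with $0<\gamma\le1$. Then $Z/r^2$ vanishes at both ends and is non-decreasing wherever $\beta\neq0$.

If $\ell<0$, then $\beta>0$ throughout. Hence $Z\equiv0$ and $\chi=\gamma v^3/\beta$. This is impossible, since $\chi/v\to2|\ell|$ at the origin.

If $\ell\ge0$, then $\beta$ passes once from negative to positive values, so $\beta Z\le0$ everywhere. By (2.8b), $T\exp\int(2b-4)\,ds$ is non-increasing, and by (2.5) it tends to zero at infinity. Thus $T\ge0$.

Let $U_0$ be the value of $U/r^2$ at the origin. By (2.8a), $F/r^2$ is non-decreasing from $-(4\ell+2)U_0$ to $0$, so $U_0\ge0$. But $\chi/v=O(r^2)$ near the origin, and (2.8b) gives

$$T=-\frac{U_0a^2+o(1)}{2\ell+2}\,r^{2\ell+4},$$

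so $U_0\le0$. Therefore $U_0=0$, $F\equiv0$ and $T\equiv0$. Now (2.8b) and (2.7) yield $\chi^2=Uv^2$ and $\beta v\chi=\gamma v^4$. At the zero of $\beta$ these force $v=\chi=0$, whence $u\equiv0$. This proves the first half of (A).

For the second half, fix $\ell$. A static soliton converges exponentially in $s$ to an equilibrium of (2.1), whose exponents are $1\pm b_\infty$, $0$, $2$. So at some integer value of $s$ it lies on the local one-dimensional stable manifold, which depends analytically on $(b_\infty,g)$.$^{12}$ The data $(a,\alpha,b_\infty,g)$ of all solitons thus form countably many real analytic sets, and hence countably many connected manifolds.$^{13}$

Along a smooth curve in one of these manifolds, $u$, $u'$ and their parameter derivatives are $O(r^{-b_\infty+o(1)})$. So $E$ may be differentiated without surface terms. Since $\psi$ is a critical point and $E=0$, we get $0=dE=-\frac12dg\int d^2r\,\rho^2$. Thus $g$ is constant on each manifold, and (A) is proved.

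### B. Rings

Where $V>0$, define

$$\epsilon=V^{-1/2},\quad X=\epsilon v,\quad Y=\epsilon^2p,\quad x=\epsilon b,\quad k=\epsilon^3H,\quad j=\epsilon^3J,\quad d\tau=ds/\epsilon. \tag{2.9}$$

With a dot for $d/d\tau$, the equations are

$$\begin{aligned}\dot X&=Y+\epsilon x^2X,& \dot Y&=X-gX^3+\epsilon(2x^2-1)Y,\\ \dot x&=\tfrac12X^2-\epsilon x(1-x^2),\qquad& \dot\epsilon&=-\epsilon^2(1-x^2).\end{aligned} \tag{2.10}$$

Writing $\varphi(x)=4x(1-x^2)$, we obtain from (2.3) and (2.4)

$$\epsilon k=Y^2-X^2+\tfrac g2X^4,\qquad j=3k+\varphi(x)+2XY+\tfrac23\epsilon X^2, \tag{2.11}$$

$$\dot k=\epsilon(3x^2-1)k+X^2(gX^2-2+2x^2), \tag{2.12a}$$

$$\frac{dj}{d\tau}=\epsilon\big[(3x^2-\tfrac13)j-\tfrac23\varphi(x)-\tfrac49\epsilon X^2\big]. \tag{2.12b}$$

At $\epsilon=0$ the system (2.10) has the separatrix

$$X=\pm\sqrt h\,{\rm sech}\,\tau,\qquad x=z+\tfrac h2(1+\tanh\tau),\qquad h\equiv2/g. \tag{2.13}$$

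This is a thin ring, which raises $x$ from $z$ to $z+h$.

The statements below concern sequences of orbits with starting points at which $\epsilon\to0$, while $g$, $x$ and $j$ converge. By compactness they hold uniformly on compact sets of limiting values.

A *crest* is a point where $Y=0$ and $gX^2>1$. It is a non-degenerate maximum of $|u|$, so it persists under small changes of parameters. We label it by $(\epsilon,z,j)$, with $z=x-h/2$. By (2.11) these numbers determine the point up to the sign of $X$, and $X^2=h+O(\epsilon)$. On bounded $\tau$-intervals about a crest, the orbit therefore converges to (2.13), and $j$ changes by $o(1)$.

A *valley point* is one where $\varrho\equiv|X|+|Y|\to0$. We call the limits of $x$ and $k$ there $x_0$ and $k_0$. Each crest is preceded and followed by valley points, with

$$x_0=z\ \ \text{(before)},\qquad x_0=z+h\ \ \text{(after)},\qquad 3k_0=j-\varphi(x_0). \tag{2.14}$$

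To follow an orbit further, fix a small $\delta$ and call the region $\varrho\le\delta$ the *valley*. There, for bounded $x$ and $\epsilon\le\delta^2$,

$$\frac d{d\tau}(X\pm Y)=\pm(X\pm Y)+O(\delta^2\varrho),\qquad \varrho=\max|X\pm Y|. \tag{2.15}$$

Thus $XY$ increases. While $XY<0$, $\varrho$ decays at a rate between $\frac12$ and $\frac32$, and once $XY>0$ it grows at such a rate. In particular $\int\varrho^2d\tau=O(\delta^2)$ over any passage. Four rules follow.

**Rule 1 (short step).** *Suppose that at a valley point either $k_0\ne0$, or else $XY>0$ and $\varrho\ge\epsilon^2$. Then a crest follows, with $z=x_0+o(1)$, with $j$ changed by $o(1)$, and with $\epsilon$ changed by a factor $1+o(1)$. For $k_0\neq0$ the analogous statement holds backward, with $z+h=x_0+o(1)$. Between the two adjacent crests, $u$ changes sign if $k_0>0$ and has no zero if $k_0<0$.*

Over a $\tau$-length at most $\epsilon^{-1/2}$ in the valley, $j$ and $\ln\epsilon$ change by $o(1)$, while $x$ and $k$ change by $O(\delta^2)+o(1)$. If $k_0\neq0$, then (2.11) keeps $\varrho^2\ge c\epsilon$. So under either hypothesis the passage lasts only $O(\ln1/\epsilon)$. The orbit leaves with $XY>0$ and $\epsilon k=o(1)$, and follows (2.13) to a crest. Letting $\delta\to0$ gives the stated values. Finally, at the point where $XY=0$, Eq. (2.11) requires $X=0$ if $k>0$, and $Y=0$ if $k<0$.

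**Rule 2 (long step).** *Suppose $|x_0|<1$. Either the orbit stays in the valley forever, and is then trivial or a standing wave, or it has a next crest $(\epsilon_+,z_+,j_+)$ with*

$$z_+=x_0\,\epsilon_+/\epsilon+o(1). \tag{2.16}$$

*If $\epsilon_+/\epsilon$ is bounded away from $1$, then $j_+=\varphi(z_+)+o(1)$. In a continuous family, the next crest exists and varies continuously on an open set, at whose boundary $\epsilon_+\to0$.*

While $|x|<1$, $\epsilon$ decreases. Since $x=\epsilon b$ and $\dot b=X^2/2\epsilon$, we have $x(\tau)=x(0)\epsilon(\tau)/\epsilon(0)+O(\delta^2)$. Hence $|x|$ stays away from $1$, and $1/\epsilon$ grows linearly, at a rate at most $1$.

If the orbit never leaves, then $b$ is bounded and $V\to\infty$, so $\omega>0$. Otherwise it leaves with $\epsilon k=o(1)$, because the derivative of $\epsilon k$ is $O(\epsilon\varrho^2)$. A crest obeying (2.16) follows.

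If $\epsilon_+/\epsilon$ is bounded away from $1$, the passage has length $S\ge c/\epsilon(0)$. At its deepest point $\varrho\le e^{-S/4}$, so $|k|\le CSe^{-S/2}$. Integrating (2.12a) from there gives $k=O(\delta^2)+o(1)$ at the exit, and (2.11) gives $j_+$. The last assertion follows from continuous dependence, since $S\to\infty$ near an orbit that never leaves.

**Rule 3 (late rings).** *Let orbits with fixed $\ell$ converge to a standing wave, or to a trivial orbit with $\alpha>0$, at a coupling greater than $2$. Beyond a fixed large radius, those that leave the valley have a first crest with $z,j\to0$, and then, after a short step, a second crest at which $b>0$ and $J<0$.*

Far out, the limit orbit has $\varrho,x,k,\epsilon\to0$, so Rule 2 describes the first crest. Consider the point one unit of $s$ before it. Its $\tau$-distance from the crest, and from the fixed radius, is at least $c/\epsilon_+$. By (2.15), $v$ and $p$ are exponentially small there, and $b$ is bounded. Hence $J\le C\epsilon_+^{-2}$. From there to the crest we have $b\ge-|\ell|$ and $0<W\le\epsilon_+^{-2}$, so (2.4b) gives $j\le C\epsilon_+$ at the crest.

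The following valley point has $x_0=h\in(0,1)$ and $3k_0=-\varphi(h)\ne0$. Rule 1 supplies the second crest. The $\tau$-distance between the crests tends to infinity. On all but a bounded part of it, the bracket in (2.12b) is close to $-\frac23\varphi(h)<0$. Therefore $j/\epsilon_+\to-\infty$ at the second crest.

**Rule 4 (last ring).** *For small $\epsilon$ there are continuous functions*

$$\bar z(\epsilon,g)=1-h+o(1),\qquad \bar\jmath(\epsilon,g)=o(1), \tag{2.17}$$

*with $\bar\jmath>0$ when $g>2$, such that an orbit having a crest with $(z,j)=(\bar z,\bar\jmath)$ is a static soliton. Every static soliton with large $b_\infty$ has such a crest.*

The equilibrium $(X,Y,x,\epsilon)=(0,0,1,\epsilon_\infty)$, where $\epsilon_\infty=1/b_\infty$, has exponents $\epsilon_\infty\pm1$, $2\epsilon_\infty$, $0$. Its strong stable manifold consists of two trajectories, related by $u\to-u$. They depend smoothly on $(\epsilon_\infty,g)$, with uniform exponential decay, down to $\epsilon_\infty=0$.$^{12}$ At that value they are (2.13) with $z=1-h$. Their last crest has $\epsilon=\epsilon_\infty+O(\epsilon_\infty^2)$, so $\epsilon$ may replace $\epsilon_\infty$ as parameter. At this crest (2.4b) gives

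$$J=\int_s^\infty e^{-8(s'-s)/3}\big(\tfrac49v^2+\tfrac83bW\big)ds'=O(\epsilon^{-2}).$$

For $g>2$, both $b$ and $W$ are positive in the integrand. The converse follows from (2.5).

### C. Integer Couplings at Large Charge

We first show that $\ell<3b_\infty$ for every static soliton, so that $N\to\infty$ implies $b_\infty\to\infty$.

Suppose $\ell>b_\infty$. Since $V$ runs from $\ell^2$ to $b_\infty^2$, $W$ is somewhere negative. It changes sign once, at a point $s_0$ where $b=b_0<0$. For $s>s_0$ we have $b_0^2\le V\le b_\infty^2$. For $s<s_0$, Eq. (2.1) gives $-We^{2(s_0-s)}\ge b^2-b_0^2$. Integrating (2.4a) on each side of $s_0$, we find

$$\tfrac43(\ell-|b_0|)^3\le4\int_{-\ell}^{b_0}(b^2-b_0^2)\,db\le H(s_0)\le2\int_{s_0}^\infty Wv^2ds\le8b_\infty^3. \tag{2.18}$$

This gives the bound.

Now take a sequence as in (B). By Rule 4 its last crest has $z\to1-h$ and $j\to0$, where $h=2/g_0$. Proceed inward with Rule 1. The successive valley points have

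$$x_0=1-ih,\qquad 3k_0=-\varphi(1-ih),\qquad i=1,2,\ldots, \tag{2.19}$$

and the process continues unless $x_0$ equals $0$ or $-1$. If neither value is met, we reach $x_0<-1$. There $b$, $W$ and $H$ are all negative, contrary to (ii).

Hence $ih=1$ or $ih=2$ for some $i$, which means $g_0=2i$ or $g_0=i$. If $g_0$ is odd, the value $0$ is skipped and $-1$ is reached. Since $b\ge-\ell$, this requires $\ell\to+\infty$. Statement (B) is proved.

### D. Solitons with Large Winding Number

Take $\alpha=\xi\ell^2$ with $-\frac12\le\xi\le1$, and put $V_0=\ell^2(1+\xi r^2)$. Let $u_0$ be the regular solution of $u_0''=V_0u_0$ that equals $\lambda\in[0,1]$ at $r=1$. Give the orbit the same leading coefficient $a$ as $u_0$.

For $\lambda>0$ and $r\le1$, the ratio $y_0=u_0'/u_0$ lies between $|\ell|/2$ and $2|\ell|$. As long as $0<u\le2u_0$ and $y=u'/u>0$, we have $v^2\le4r^{|\ell|}$. Consequently $b+\ell=O(r^{|\ell|}/|\ell|)$ and $V-V_0=O(r^{|\ell|})$. The equation

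$$(y-y_0)'=-(y+y_0)(y-y_0)+V-V_0-gv^2$$

then gives $y-y_0=O(r^{|\ell|}/|\ell|)$. So for large $|\ell|$ the assumed bounds persist, and $u/u_0\to1$. Thus $r=1$ is a valley point, with

$$x_0=-\frac{{\rm sgn}\,\ell}{\sqrt{1+\xi}},\qquad k_0=0,\qquad X=\lambda\epsilon\,(1+o(1)),\qquad XY>0\ \text{ for }\lambda>0. \tag{2.20}$$

*Odd $n$.* Take $\ell\to+\infty$, $\lambda=1$, and the rectangle $|\xi|\le\eta$, $|g-n|\le\Delta$, with $\eta\ll\Delta\ll1$. None of the numbers $-1+2i/n$, $1\le i\le n-1$, is a zero of $\varphi$. Rule 1 therefore produces $n$ successive crests, continuous on the rectangle. At the last of them,

$$j-\bar\jmath=\varphi(x_0)+o(1),\qquad z-\bar z=x_0-1+\frac{2n}g+o(1). \tag{2.21}$$

The first expression has opposite signs on the sides $\xi=\pm\eta$, and the second on the sides $g=n\pm\Delta$. By the Poincaré–Miranda theorem they have a common zero, which is a static soliton by Rule 4. As $\Delta$ is arbitrarily small, the odd case of (C) follows.

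*Even $n\ge4$.* Here we use an argument that will be needed again. Let orbits of fixed $\ell$ depend continuously on $(\lambda,g)$ in a rectangle, with $|g-n|\le\Delta$. A *crossing* is a path joining the two sides on which $\lambda$ is extreme. Let $K$ be a compact subset whose orbits carry a continuously varying marked point. This is either a valley point with $x_0\in I$, or a crest with $z+h\in I$, where $I\subset(0,1)$ is a fixed compact interval and $j$ is bounded. Let $\eta$ and $\Delta$ be small in terms of $n$ and $I$.

**Rule 5 (closing).** *Suppose every crossing has a subpath in $K$ that joins an orbit with no next crest to one whose next crest has $z\ge\eta$. If $\epsilon$ at the marked points is small enough, in terms of $n,I,\eta,\Delta$, then $K$ contains a static soliton.*

Let $K'$ be the part of $K$ where the next crest exists and has $z\le\eta$. By Rule 2, $z\ge-o(1)$ and $j=\varphi(z)+o(1)$ there. For $1\le i<n/2$ we have $\varphi(z)<\varphi(z+ih)$, with a fixed margin. So Rule 1 extends this crest to a cluster of $n/2$ crests, all of one sign. At the last of them $0<x<1$, and the mismatches with Rule 4 are

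$$\Phi_1\equiv j_{\rm last}-\bar\jmath=\varphi(z)+o(1),\qquad \Phi_2\equiv z_{\rm last}-\bar z=z-1+\frac ng+o(1). \tag{2.22}$$

Both are continuous on $K'$, and $\Phi_1>0$ where $z=\eta$.

Near an orbit with no next crest, Rule 3 and (i) give $j_{\rm last}\le0$, so $\Phi_1<0$. Hence the zero set $\Sigma$ of $\Phi_1$ in $K'$ is compact, and it meets every crossing. A compact set that meets every crossing contains a connected subset joining the other two sides of the rectangle.$^{11}$ On $\Sigma$ we have $z=o(1)$, so $\Phi_2$ has opposite signs at $g=n\pm\Delta$. It therefore vanishes somewhere on $\Sigma$, and Rule 4 applies. This proves Rule 5.

Now let $\ell\to-\infty$, $\xi=1$ and $0\le\lambda\le1$. Take $K$ to be the whole rectangle, with marked point $r=1$, where $x_0=1/\sqrt2$. At $\lambda=0$ the orbit is trivial. At $\lambda=1$, Rule 1 gives a crest with $z=1/\sqrt2+o(1)$. Rule 5 yields a static soliton, and by its construction $u$ has no zero. Since each ring carries charge of order $1/\epsilon$, statement (C) is proved.

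### E. Solitons with Arbitrary Winding Number

Fix $\ell$ and an even $n\ge4$. If there is a static soliton at $g=n$, then (D) holds, so we assume there is none. The core of an orbit now has no small parameter. We therefore reach the ring regime variationally, and then add rings until Rule 5 applies.

*Step 1. At $g=n$ there are standing waves of arbitrarily large charge.*

Consider real profiles with $\psi\in H^1(\mathbb R^2)$, and write

$$E=\int d^2r\,|\nabla\psi|^2+M-\frac g2Q,\qquad M=\int d^2r\,\frac{b^2-\ell^2}{r^2}\rho,\qquad Q=\int d^2r\,\rho^2. \tag{2.23}$$

Hardy's inequalities in the variable $r^2$ give $\|(b+\ell)/r^2\|_2\le C\|\rho\|_2$ and $\|A^0\|_2\le C\|b\rho\|_2$. Thus $M$ is smooth and $|M|\le C(1+N)Q$. Radial $H^1$ functions embed compactly in $L^4$.$^{14}$ By the same inequalities, $M$, $Q$ and their derivatives converge along weakly convergent sequences, the derivatives in norm.

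We seek critical points of $N$ on $\mathcal M=\{E=0,\ Q=1\}$. Suppose $u_i\in\mathcal M$ have bounded charge, and $\mu_1\,dN+\mu_2\,dE+\mu_3\,dQ\to0$ at $u_i$, for unit vectors $\mu$ depending on $i$. The sequence is bounded in $H^1$. Pass to a weak limit $u$, which has $Q=1$, and to a limit of $\mu$.

Then $\mu_2\ne0$, since $\mu_1u+2\mu_3u^3=0$ has no non-zero solution in $H^1$. So $u$ solves (1.4) with $\omega=\mu_1/\mu_2$ and coupling $\tilde g=g-2\mu_3/\mu_2$. By elliptic regularity it is an orbit, so $\omega\ge0$, and its energy at coupling $\tilde g$ vanishes. Testing with $u_i-u$ gives

$$\|\nabla(\psi_i-\psi)\|_2^2+\omega\|\psi_i-\psi\|_2^2\to0.$$

Hence its energy at coupling $g$ also vanishes, and $\tilde g=g$. Our assumption now gives $\omega>0$, so the convergence is strong.

Applied to constant sequences, this argument shows that $dE$ and $dQ$ are independent on $\mathcal M$. Thus $\mathcal M$ is a smooth closed symmetric manifold that avoids the origin. On it $N$ is even, is bounded below and satisfies the Palais–Smale condition, and its critical points are standing waves. By Lusternik–Schnirelmann theory,$^{15}$ such a functional has unbounded critical values, provided $\mathcal M$ contains compact symmetric sets of arbitrarily large genus.

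To construct these sets, note that for $f={\rm sech}\,\tau$,

$$e[f]\equiv\int d\tau\Big\{\dot f^2+\Big(\tfrac12\int_{-\infty}^\tau f^2\Big)^2f^2-\tfrac g2f^4\Big\}=\tfrac23(2-g)<0. \tag{2.24}$$

Choose a smooth compactly supported $f$ with $e[f]<0$, and put $f_{L,R}=(L/r)f(L\ln(r/R))$. Placed outside the support of a profile of bounded charge, this ring adds the energy $2\pi R^{-2}L^3(e[f]+O(1/L))$.

Starting from $\Gamma_0=0$, we define odd continuous families of profiles $\Gamma_i$ on the cubes $[-1,1]^i$, with $E<0$ on the boundary, by

$$\Gamma_{i+1}(\zeta,\sigma)=\Gamma_i(\zeta)+{\rm sgn}(\sigma)\min(2|\sigma|,1)\,f_{L,R(|\sigma|)}. \tag{2.25}$$

Here $R=R_2$ for $|\sigma|\le\frac12$, and $R$ decreases continuously to $R_1$ at $|\sigma|=1$. First choose $R_1$ well outside the supports of $\Gamma_i$. Next take $L$ so large that the full ring at $R_1$ outweighs $\max E(\Gamma_i)$. Finally take $R_2$ so large that a ring of smaller amplitude there cannot spoil the negativity on the boundary of the previous cube.

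Each $\Gamma_i$ vanishes only at the center. Near the center it is linear, so $E>0$ there. Therefore $E(\Gamma_i)$ vanishes on the boundary of a symmetric neighborhood of the center, and this boundary has genus $i$ by Borsuk's theorem. Dilation to $Q=1$ maps it oddly into $\mathcal M$. Step 1 is complete.

*Step 2. Quiet points.*

Keep $g=n$ and fix a large $b_*$. Call a point *quiet* if

$$b\ge b_*,\qquad V=3b^2,\qquad |v|+|p|\le1. \tag{2.26}$$

As $b_*\to\infty$, this is a valley point with $x_0=1/\sqrt3$ and $k_0=0$. It has $W>0$ and $J>0$, and the orbit crosses the surface $V=3b^2$ transversally there.

Follow an orbit backward from a quiet point, or a standing wave of large charge backward from infinity. We claim that it stays in the valley until $x$ has risen to $1/\sqrt3+c_0$, for a fixed small $c_0>0$.

During such a passage $\epsilon$ remains small, and (2.12a) gives $k=O(\delta^2)+o(1)$. For the quiet point, this is because the range of $s$ is bounded. For the standing wave, it is because $\varrho$ decays all the way to infinity, which also gives $b_\infty\le C/\epsilon$.

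An earlier exit would thus produce a crest with $z+h=x_1\le1/\sqrt3+c_0$ and $j=\varphi(x_1)$. Now $\varphi$ increases on $[0,1/\sqrt3]$. So for small $c_0$, we have $\varphi(x_1-ih)<\varphi(x_1)$ whenever $i\ge1$ and $x_1-ih\ge0$. Rule 1 then leads inward to a valley point with $x_0<0$. This is impossible because $b\ge-\ell$, and the claim follows.

The stretch from $x=1/\sqrt3+c_0$ to $x=1/\sqrt3$ has $\tau$-length at least $c/\epsilon$. If $XY\le0$ at its end, then $v$ and $p$ are exponentially small there. This has two consequences.

(a) Every standing wave of large charge has a quiet point with $|v|+|p|<1$ and no later crest.

(b) A quiet point with $|v|+|p|=1$ has $XY>0$ and $\varrho\ge\epsilon^2$. By Rule 1 it is followed by a crest with $z=1/\sqrt3+o(1)$.

*Step 3. Some continuous branch of quiet points joins a point of type (a) to one of type (b).*

Use scaling to put $(a,\alpha)$ on the unit circle, with angle $\lambda$. Since $V/r^2$ is non-increasing, $V\le Cr^2$ uniformly for large $r$, and $V>0$ before any quiet point.

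Between the level $b=b_*$ and a quiet point there is no degenerate point with $Y=0$, $gX^2=1$. Otherwise the orbit would stay near $X^2=1/g$ long enough for $x$ to exceed $1$, contrary to (i).

We next show that *a limit of orbits whose quiet points recede to $s=\infty$ has infinitely many crests.* The limit has $V\ge0$, and $W\ge0$ where $b>0$. So it is global, with $b\le Cr$, and it too has no degenerate point beyond $b=b_*$.

If $b$ were bounded on the limit, our assumption would make it a standing wave, or trivial with $\alpha>0$. Rule 3 then excludes distant quiet points on nearby orbits. In the long valley $x$ is too small. From there to the second crest $\varrho\ge c\sqrt\epsilon$, whereas a quiet point has $\varrho\le\epsilon$. After the second crest (i) applies. Hence $b\to\infty$.

If there were only finitely many crests, $|u|$ would eventually be monotone. If it increased, then $b\ge cr^2$, which is too fast. If it decreased, then $v^2\le Cb$, so $V-gv^2\to\infty$. By (2.2), $u$ would decay faster than any power, and $b$ would be bounded. This proves the italicized assertion.

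Now let standing waves $\lambda_i$ from Step 1 converge to $\lambda_\infty$. Their quiet points recede, so the assertion applies to $\lambda_\infty$. Choose $s_0$ such that $b>b_*$ and $p\ne0$ there, for all orbits in an arc about $\lambda_\infty$. Along a branch of quiet points over this arc, the number $\nu$ of crests between $s_0$ and the quiet point is constant. Indeed, crests can neither degenerate nor pass either end. For the orbits $\lambda_i$ we have $\nu\to\infty$.

Fix one standing wave $\lambda_1$ in the arc, and take $\lambda_i$ with $\nu$ greater than the total number of crests of $\lambda_1$ beyond $s_0$. By transversality, the quiet point of $\lambda_i$ can be continued toward $\lambda_1$ as long as $|v|+|p|<1$. It stays beyond $s_0$, so $b>b_*$. It cannot reach $\lambda_1$, and by the assertion above it cannot recede to infinity. It must therefore reach $|v|+|p|=1$, as required.

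*Step 4. Adding rings.*

We have

$$\varphi(z)-\varphi(z+h)=4h(3z^2+3zh+h^2-1). \tag{2.27}$$

For $h=2/n$ this has a simple zero $z_*$, with $0<z_*<1/\sqrt3$ and $z_*+h<1$. Fix a small $\eta$, and then $\epsilon_0$ so small that the errors in Rules 1 and 2 are much less than $\eta^2$. Call a crest *balanced* if

$$\epsilon\le\epsilon_0,\qquad |z-z_*|\le\eta,\qquad |j-\varphi(z)|\le\eta^2. \tag{2.28}$$

Take $b_*$ large, and follow the branch of Step 3 from its end of type (b) to the first orbit with no next crest. By Rule 2, the label $z$ of the next crest passes continuously from $1/\sqrt3+o(1)$ to $o(1)$. So there is a compact $\lambda$-interval on which $z$ traverses $[z_*-2\eta,z_*+2\eta]$, with $j=\varphi(z)+o(1)$. This crest persists for $|g-n|\le\Delta$, for every sufficiently small $\Delta\le\eta^2$.

In the resulting rectangle, let $K_0$ be the set where $|z-z_*|\le\eta$. It has the following property.

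(P) *The set is compact and carries a continuously varying balanced crest. Every crossing has a subpath in it along which $z$ runs from one end of $[z_*-\eta,z_*+\eta]$ to the other.*

Suppose $K_i$ has property (P), and take such a subpath. By (2.14) and (2.27), the following valley points have $k_0$ of opposite signs at its two ends. By Rule 1, the next crest exists at both ends, has $z_+=z+h+o(1)>z_*+\eta$, and has opposite signs of $u$ at the two ends. It therefore cannot exist along the whole subpath. Approaching the first orbit where it fails, we have $z_+=o(1)$ by (2.16).

Let $K_{i+1}$ be the part of $K_i$ where the next crest exists and $|z_+-z_*|\le\eta$. It is compact, and we have just shown that it has the crossing property. On it, (2.16) bounds $\epsilon_+/\epsilon$ by a fixed number below $1$. By Rule 2 the next crest is balanced, and we make it the new marked point. Thus $K_{i+1}$ has property (P).

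The marked values of $\epsilon$ on $K_i$ tend to zero geometrically, while $\Delta$ stays fixed. Moreover, we have verified the hypothesis of Rule 5 for each $K_i$. For large $i$ we obtain a static soliton with $|g-n|\le\Delta$. Since $\Delta$ is arbitrarily small, (D) is proved.

## III. CONCLUSION AND SUGGESTIONS FOR FURTHER RESEARCH

Among rotationally symmetric fields, the self-dual coupling is the lowest member of a countably infinite set of couplings that support static solitons. A gap extending at least to $g=2$ separates it from the others. The new solutions have zero energy, as conformal symmetry demands, but by (1.2) they are not self-dual. At large charge their couplings approach integers for a simple reason: each ring raises the scaled flux $x$ by $2/g$, and a whole number of rings must carry it from $0$ or $-1$ to $1$.

Several questions remain. Statements (B) and (C), together with the self-dual family, identify all finite large-charge limits of the coupling except that they do not decide whether $2$ is approached from above. We have not located the first coupling beyond the gap, nor determined whether any of the new couplings is exactly an integer.

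The construction for $\ell=0$ does not control the sign of $u$. If the conjecture of Byeon, Huh and Seok is restricted to positive profiles, it is established here for $g\le2$ and left open for $g>2$. It would also be interesting to know whether the gap and the integer limits survive without rotational symmetry.
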